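# A short proof of the convergence rate in spatial functional inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatla and Liu (2024) state a convergence rate for inverse regression with functional data observed at irregular spatial sites. We give a short, self-contained proof of a corrected form of their main theorem, including the rates of both covariance estimators. A correction is necessary: in a model with finite-range dependence, no estimator attains the published rate. The corrected bound contains the reciprocal of the effective domain area, and it implies the published bound under explicit conditions. The proof uses no blocking, coupling or eigenfunction expansions.

## 1. Introduction

Sliced inverse regression (Li, 1991) estimates the effective dimension reduction (e.d.r.) directions of a regression from the conditional mean of the predictor given the response. Ferré and Yao (2003) extended it to random curves, and Jiang, Yu and Wang (2014) to sparsely observed curves. Chatla and Liu (2024), cited below as CL, allow spatial dependence under the domain-expanding infill design of Lu and Tjøstheim (2014). Their main result, Theorem 4.10, asserts that

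$$
\|\hat\beta_j-\beta_j\|^2=O_p(B_n),\qquad B_n=L^{\alpha_1+1-2\alpha_2}+L^{3\alpha_1+2}r_{n1}+L^{3\alpha_1-2\alpha_2+4}r_{n2}.\tag{1.1}
$$

Here $L$ is a truncation level, $\alpha_1,\alpha_2$ are decay exponents, and $r_{n1},r_{n2}$ are their squared rates for two covariance estimators.

CL treat those estimators by spatial blocking, Bradley's coupling, truncation and a permutation argument. They omit the passage to (1.1), referring to Hall and Horowitz (2007) and Jiang, Yu and Wang (2015). We know the latter only through their description. For independent, fully observed curves, Chen et al. (2023) obtain minimax rates. For spatial mean estimation, Dette and Hu (2026) show that the effective number of curves under infill is governed by the domain volume. The same effect appears here.

This paper makes two contributions.

(i) We prove a rate for the estimator of CL without using any of their lemmas (Theorem 4.4). Dependence is handled by one covariance inequality, and uniform bounds by one Sobolev inequality and one lower-tail bound. The last step compares a single spectral projection at level $L$ with one at level $L/2$.

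(ii) We show that (1.1) is false in its stated generality (Proposition 4.6), so we do not prove it as printed. We recover it when $2\alpha_2\le\alpha_1+4$ and the bandwidths are suitably ordered, and for every $\alpha_2$ under a comparison of rates (Corollary 4.5). Remark 1 lists our changes to the hypotheses.

The tools are classical. The projection bound is that of Davis and Kahan (1970), used for principal component regression by Dicker, Foster and Hsu (2016). The colouring argument follows Janson (2004). The gain from averaging a smoothed inverse regression curve appears in Zhu and Fang (1996). The lower bound is Le Cam's two-point argument.

Sections 2 and 3 describe the model and the estimators. Section 4 states the conditions and results, and Section 5 concludes. The proofs are in the supplement that follows.

**Notation.** We write $\|\cdot\|$ for the $L_2$ or operator norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $(f\otimes g)u=\langle g,u\rangle f$. Constants in $\lesssim$ and $\asymp$ do not depend on $n$ or $L$.

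## 2. Inverse regression for spatial functions

Let $\{(X(s),Y(s)):s\in\mathbb R^2\}$ be strictly stationary, with $X(s)\in L_2[0,1]$ and $Y(s)$ real. Put

$$
\mu(t)=EX(s;t),\qquad m(t,y)=E\{X(s;t)\mid Y(s)=y\},
$$

$$
R(\|s-s'\|;t,t')=\operatorname{cov}\{X(s;t),X(s';t')\}.
$$

Let $R=\sum_i\xi_i\,\pi_i\otimes\pi_i$ and $R_e$ be the covariance operators of $X(s)$ and $m(\cdot,Y(s))$.

Under the $K$-index model and linearity condition of CL, $R^{-1/2}R_eR^{-1/2}=\sum_{k\le K}\lambda_k\,\eta_k\otimes\eta_k$ with orthonormal $\eta_k$. The e.d.r. directions are $\beta_k=R^{-1/2}\eta_k$. We use the index model only through

$$
R_e=\sum_{k=1}^K\lambda_k\,R\beta_k\otimes R\beta_k,\qquad \langle\beta_k,R\beta_l\rangle=1\{k=l\}.\tag{2.1}
$$

## 3. Sampling plan and methodology

### 3.1. Spatial design

The sites $s_1,\dots,s_n$ are deterministic. Write $d_{ii'}=\|s_i-s_{i'}\|$, and let $\delta_n\to0$ be the largest nearest-neighbour distance. With $X_i=X(s_i)$, we observe $Y_i=Y(s_i)$, the times $T_{ij}$, and

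$$
Z_{ij}=X_i(T_{ij})+U_i(T_{ij})+e_{ij},\qquad 1\le j\le N_i,
$$

where $U_i$ is a functional nugget and $e_{ij}$ a measurement error.

### 3.2. Methodology

Take nonnegative weights $w_i$ with $\sum_iw_iN_i=1$, as in Zhang and Wang (2016), and nonnegative pair weights $v_{i,i'}=v_{i',i}$. CL use the intercepts of three local linear fits.

- $\hat\mu(t)$ smooths $Z_{ij}$ against $T_{ij}$, with weights $w_i$, kernel $K_1$ and bandwidth $h_\mu$.
- $\hat R(t_1,t_2)$ smooths $\{Z_{ij}-\hat\mu(T_{ij})\}\{Z_{i'j'}-\hat\mu(T_{i'j'})\}$, $i\ne i'$, against $(d_{ii'},T_{ij},T_{i'j'})$ at $(0,t_1,t_2)$. It uses weights $v_{i,i'}$, kernels $K_0,K_1,K_1$ and bandwidths $b,h_c,h_c$.
- $\hat m(t,y)$ smooths $Z_{ij}$ against $(T_{ij},Y_i)$, with weights $w_i$, kernel $K_2$ and bandwidths $h_t\asymp h_y\asymp h$.

For a compact interval $\mathfrak B$, let $\hat R_e$ be the empirical covariance of the curves $\hat m(\cdot,Y_i)1\{Y_i\in\mathfrak B\}$. Let $\hat R_L^{-1}$ invert $\hat R$ on its $L$ leading eigenfunctions and vanish on their complement. Then $\hat\beta_j=\hat R_L^{-1/2}\hat\eta_j$, where $\hat\eta_j$ is the $j$th unit eigenfunction of $\hat R_L^{-1/2}\hat R_e\hat R_L^{-1/2}$. Its sign is chosen to minimize the error.

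## 4. Asymptotic results

Let $\nu$ be the probability distribution on pairs $i\ne i'$ with $\nu_{ii'}\propto v_{i,i'}N_iN_{i'}K_0(d_{ii'}/b)$.

**Condition (I) (spatial process).**

(i) The field $(X,Y)$ and the i.i.d. families $\{T_{ij}\}$, $\{U_i\}$, $\{e_{ij}\}$ are mutually independent, and $U_i,e_{ij}$ are centred.

(ii) The densities $f_T$ of $T_{ij}$ and $f_Y$ of $Y_i$ are supported on $[0,1]$ and $\mathfrak B$, and are bounded away from zero and infinity there.

(iii) For some $\varrho>0$, the variables $\sup|X_i|$, $\sup|U_i|$ and $|e_{ij}|$ have finite moments of order $4+2\varrho$. The functions $\mu$, $m$ and $R(\cdot;\cdot,\cdot)$ have bounded second derivatives.

**Condition (II) (mixing and sites).**

(i) For two sets at distance $d$, each with at most two sites, the strong mixing coefficient of $(X,Y)$ is $O\{(1+d)^{-\rho}\}$, where $\rho>3(2+\varrho)/\varrho$.

(ii) $\min_{i\ne i'}d_{ii'}\gtrsim\delta_n$ and $\max_iw_iN_i\lesssim1/n$.

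(iii) $\nu_{ii'}\lesssim w_iN_i\delta_n^2/b^2$, and the variance of $d_{ii'}/b$ under $\nu$ is bounded away from zero.

**Condition (III) (kernels).** $K_0,K_1,K_2$ are nonnegative, Lipschitz, compactly supported and positive at the origin.

**Condition (IV) (bandwidths).** All bandwidths tend to zero, $nh^2\delta_n^2\to\infty$, and $n\min(h^2,h_c^2,h_\mu)/\log n\to\infty$.

**Condition (V) (eigenvalues).** We have $\xi_i-\xi_{i+1}\gtrsim i^{-\alpha_1-1}$ and $|\langle\eta_k,\pi_i\rangle|\lesssim i^{-\alpha_2}$, with $\alpha_1>1$ and $2\alpha_2>\alpha_1+1$. Also $\lambda_1>\dots>\lambda_K>0$.

**Remark 1.** These conditions differ from those of CL in three ways.

First, (II)(iii) replaces their Conditions (II)(ii)–(iv), which cannot hold literally. Their (II)(ii) requires a distribution on the sites to converge to a density on every measurable set, and this fails for the countable set of all sites. Their (II)(iv) fails at distance zero. We do not regard this vacuity as a proof. Our replacement holds, for example, on a square grid with $N_i$ of a common order, equal weights per site or per observation, and $b\ge C_0\delta_n$ for a large constant $C_0$.

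Second, we impose mixing on the latent field rather than on the observations.

Third, we spell out assumptions that make the estimator and its target well defined: the independence in (I)(i), the lower bound on $f_Y$, the sign and support of the kernels, and distinct $\lambda_k$. The requirement $Y_i\in\mathfrak B$ is also made in the proof of Lemma 4.6 of CL.

We do not need their conditions on joint densities, smoothness of fourth moments, or the diameter of the domain.

Define

$$
r(x)=x^4+\sum_iw_i^2\Big\{\frac{N_i}{x^2}+\frac{N_i(N_i-1)}{x}\Big\}.
$$

The rates in (1.1) are $r_{n1}=r(h)$ and

$$
r_{n2}=h_c^4+b^4+\frac1b\sum_{i\ne i'}v_{i,i'}^2N_iN_{i'}(h_c^{-1}+N_i-1)(h_c^{-1}+N_{i'}-1).
$$

Our results also involve

$$
r_{n2}^*=r(h_\mu)+h_c^4+b^4+\frac1{nh_c^2}\sum_i\frac{w_i}{N_i},\qquad \tau_n=\frac1{n\delta_n^2}.
$$

On a grid, $1/\tau_n$ has the order of the area of the domain.

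### 4.1. Results for $\hat R$

**Lemma 4.1.** Under (I)–(IV), if $r(h_\mu)\to0$, then $\|\hat R-R\|_{HS}^2=O_p(r_{n2}^*+\tau_n)$.

### 4.2. Results for $\hat R_e$

**Lemma 4.2.** Under (I)–(IV), $\|\hat R_e-R_e\|_{HS}^2=O_p(r_{n1}+\tau_n)$.

### 4.3. Results for e.d.r. directions

The passage from operators to directions is deterministic.

**Proposition 4.3.** Assume (2.1) and (V). For compact self-adjoint $\hat R$ and $\hat R_e$, put

$$
\epsilon=\|\hat R-R\|+\|\hat R_e-R_e\|,\qquad \Delta=L^{(\alpha_1+1)/2-\alpha_2}+L^{\alpha_1}\epsilon.
$$

There are $c,C>0$, depending only on $R,R_e,\alpha_1,\alpha_2$, such that $\Delta\le c$ implies $\|\hat\beta_j-\beta_j\|\le C\Delta$ for $j\le K$.

The main theorem follows at once from these three results.

**Theorem 4.4.** Assume (I)–(V), and put $\varepsilon_n=r_{n1}+r_{n2}^*+\tau_n$. If $L\to\infty$ and $L^{2\alpha_1}\varepsilon_n\to0$, then

$$
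\|\hat\beta_j-\beta_j\|^2=O_p\big(L^{\alpha_1+1-2\alpha_2}+L^{2\alpha_1}\varepsilon_n\big),\qquad j=1,\dots,K.
$$

**Corollary 4.5.** Assume (I)–(V) and $B_n\to0$. Then (1.1) holds in each of the following cases:

(a) $2\alpha_2\le\alpha_1+4$, $h\lesssim\delta_n$, and $h\lesssim h_\mu\lesssim h_c$;

(b) $\varepsilon_n\lesssim L^{\alpha_1+2}r_{n1}$.

Case (a) covers sparse, dense and ultra-dense curves with general weights, and CL already assume $h=o(\delta_n)$. Case (b) allows any $\alpha_2$. It applies, for instance, when the $N_i$ are bounded, $h_\mu\asymp h_c\asymp h\lesssim\delta_n$ and $b^4\lesssim r_{n1}$.

**Remark 2.** Norm bounds on $\hat R$ and $\hat R_e$ alone cannot give (1.1) beyond $2\alpha_2\le\alpha_1+4$. Take $K=1$, $\eta_1=\pi_1$, $\xi_i=i^{-\alpha_1}$, $\hat R_e=R_e$ and

$$
\hat R=R+\epsilon(\pi_1\otimes\pi_L+\pi_L\otimes\pi_1),\qquad \epsilon=L^{-\alpha_1}/\log L.
$$

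Only $\xi_1$ and $\xi_L$ move, each by $O(\epsilon^2)$, so the leading $L$-dimensional eigenspace is unchanged. Hence $\hat\beta_1\propto\xi_L\pi_1-\epsilon\pi_L$, and the squared error has order $L^{2\alpha_1}\epsilon^2=(\log L)^{-2}$. When $2\alpha_2>\alpha_1+4$, the quantity $L^{\alpha_1+1-2\alpha_2}+L^{3\alpha_1-2\alpha_2+4}\epsilon^2$ is polynomially small.

The next result shows that $\tau_n$ cannot be removed. To give the hypotheses of CL content, we read their (II)(ii) as weak convergence and their (II)(iv) at a positive distance.

**Proposition 4.6.** There are a design and a family of models, indexed by $\vartheta\in[1,2]$, that satisfy both (I)–(V) and the hypotheses of CL, and for which $B_n=o(\tau_n)$. No estimator has squared error $O_p(u_n)$ for every $\vartheta$ with a deterministic sequence $u_n=o(\tau_n)$. In particular, (1.1) fails for some $\vartheta$.

## 5. Conclusion

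Theorem 4.4 replaces (1.1) by a bound with one amplification factor, $L^{2\alpha_1}$, and one necessary spatial term, $1/(n\delta_n^2)$. We do not decide (1.1) for every choice of parameters outside Corollary 4.5. Nor do we claim that $L^{2\alpha_1}$ is optimal for the statistical problem, since Remark 2 concerns only arguments based on norms.

## Supplement

## S.1. Proofs

Write $a_i=w_iN_i$. We take $h_t=h_y=h$, absorbing bounded ratios into $K_2$.

Let $\mathcal F$ be generated by all the $(X_i,Y_i)$, and write $\tilde W=E(W\mid\mathcal F)$. Given $\mathcal F$, data from different sites are independent. We often use the conditional Markov inequality: if $W\ge0$ and $\tilde W=O_p(u_n)$, then $W=O_p(u_n)$.

Put $M_i=1+\sup|X_i|$ and $\bar Z_{ij}=M_i+\sup|U_i|+|e_{ij}|$. Since $\bar Z_{ij}$ is independent of the times, expanding the square gives

$$
E\Big[\Big(\sum_j\bar Z_{ij}1\{|T_{ij}-t|\le Cx\}\Big)^2\,\Big|\,\mathcal F\Big]\lesssim M_i^2\{N_ix+N_i(N_i-1)x^2\}.\tag{S.1}
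$$

For an interval $J$ of length at least $x$, the rescaled one-dimensional Sobolev inequality is

$$
\sup_J|f|^2\lesssim\|f\|_{J,x}^2:=x^{-1}\int_J(|f|^2+x^2|f'|^2).\tag{S.2}
$$

By (II), we have $b\gtrsim\delta_n$, each site belongs to $O(b^2/\delta_n^2)$ pairs with $\nu_{ii'}>0$, and $\sum_{i'}\nu_{ii'}\lesssim a_i$.

**Lemma S.1.** Let $\zeta_a$ be centred elements of a separable Hilbert space, with bounded moments of order $2+\varrho$. Suppose $\zeta_a$ depends on the field only at $s_{i(a)}$ and at most one other site within distance one. If $c_a\ge0$, $\sum_ac_a=1$ and $\sum_{a:i(a)=i}c_a\lesssim1/n$, then $E\|\sum_ac_a\zeta_a\|^2\lesssim\tau_n$.

*Proof.* Let $\zeta,\zeta'$ be centred, Hilbert-valued and have mixing coefficient $\alpha$. Dehling and Philipp (1982) show that, for $q>2$,

$$
|E\langle\zeta,\zeta'\rangle|\le C\alpha^{1-2/q}(E\|\zeta\|^q\,E\|\zeta'\|^q)^{1/q}.
$$

With $q=2+\varrho$, this gives $|E\langle\zeta_a,\zeta_{a'}\rangle|\lesssim(1+d_{i(a)i(a')})^{-3}$. At most $O\{(l+1)/\delta_n^2\}$ sites lie at distance in $[l,l+1)$ from a given site. Summing over $l$ proves the bound. ∎

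Let $\mathbb H$ be the Sobolev space with norm $\|\cdot\|_{\mathfrak B,h}$, and put

$$
P_nf=n^{-1}\sum_if(Y_i),\qquad P_wf=\sum_ia_if(Y_i),\qquad Pf=\int ff_Y.
$$

By (S.2), point evaluations are uniformly bounded in the dual of $\mathbb H$. Applying Lemma S.1 in that dual gives an $\mathcal F$-measurable $\Theta$ such that, simultaneously for all $f\in\mathbb H$,

$$
|(P_n-P)f|+|(P_w-P)f|\le\Theta\|f\|_{\mathbb H},\qquad \Theta^2=O_p(\tau_n)=o_p(h^2).\tag{S.3}
$$

Up to a constant, this extends coordinatewise to Hilbert-valued $f$. We work on the event $\Theta\le ch$ for a small $c>0$, whose probability tends to one. Applying (S.3) to a tent function gives

$$
\sup_y\,(P_n+P_w)1\{|\cdot-y|\le Ch\}\lesssim h.\tag{S.4}
$$

We next put the three smoothers in a common form. Write $K_x(u)=x^{-1}K_1(u/x)$. Their weights $\omega_a$ are, respectively,

$$
w_iK_{h_\mu}(T_{ij}-t),\qquad \frac{\nu_{ii'}}{N_iN_{i'}}K_{h_c}(T_{ij}-t_1)K_{h_c}(T_{i'j'}-t_2),\qquad \frac{w_i}{h^2}K_2\Big(\frac{T_{ij}-t}h,\frac{Y_i-y}h\Big).
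$$

Let $p_a$ consist of a $1$ followed by the centred regressors divided by their bandwidths. It is bounded where $\omega_a>0$. Put $S=\sum\omega_ap_ap_a^\top$, $S_{00}=\sum\omega_a$ and $\bar S=ES$.

**Lemma S.2.** With probability tending to one, $S,\tilde S,\bar S\gtrsim I$ at every evaluation point, for all three smoothers.

*Proof.* Fix a unit vector $u$. By (I)(ii) and (III), at every point, including the boundary,

$$
u^\top\bar Su\gtrsim E\Big(u_0+\sum_{l\ge1}u_lW_l\Big)^2.
$$

Here the $W_l$ are independent. Each is uniform on a fixed short interval with endpoint $0$, or has the law of $d_{ii'}/b$ under $\nu$. They are bounded and their variances are bounded below, so $\bar S\gtrsim I$.

For $\hat\mu$ and $\hat R$, we have $\tilde S=\bar S$. For $\hat m$,

$$
\tilde S(t,y)=h^{-1}\sum_ia_i\,\kappa_t\{(Y_i-y)/h\},\tag{S.5}
$$

where the matrix function $\kappa_t$ is Lipschitz and compactly supported, uniformly in $t$. Thus (S.3) gives $\sup|\tilde S-\bar S|\lesssim\Theta/h$, and $\tilde S\gtrsim I$.

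Now condition on $\mathcal F$. Write $\Sigma=u^\top Su$ as a sum over sites, or over pairs for $\hat R$, of terms in $[0,B]$. Split the terms into $D$ classes with sums $\Sigma_l$, so that the terms within a class are independent. For sites take $D=1$. For pairs, greedy colouring gives $D\lesssim b^2/\delta_n^2$ classes of disjoint pairs. By (II), $DB$ is of order at most $(nh_\mu)^{-1}$, $(nh_c^2)^{-1}$ or $(nh^2)^{-1}$, so $DB=o(1/\log n)$.

Hölder's inequality and the bound $e^{-x}\le1-x/2$ on $[0,1]$ give

$$
E(e^{-\Sigma/(DB)}\mid\mathcal F)\le\prod_{l=1}^D\{E(e^{-\Sigma_l/B}\mid\mathcal F)\}^{1/D}\le e^{-\tilde\Sigma/(2DB)}.
$$

Hence $\Sigma\le\tilde\Sigma/4$ has conditional probability at most $e^{-\tilde\Sigma/(4DB)}$, which is smaller than any fixed power of $1/n$. Finally, $\Sigma$ is $O(n^2)$-Lipschitz in $u$ and the evaluation point. A union bound over a net of mesh $n^{-3}$ finishes the proof. ∎

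On this event, the least-squares fit $\theta$ of any responses $z_a$ satisfies

$$
|\theta|^2\lesssim\theta^\top S\theta\le\sum_a\omega_az_a^2.\tag{S.6}
$$

Suppose $z_a=f(x_a)+\epsilon_a$, where $f$ has bounded second derivatives, and let $\ell$ be the largest bandwidth of the fit. Affine functions are fitted exactly. Applying (S.6) to the Taylor remainder therefore gives

$$
\hat f-f=[S^{-1}G]_0+O(\ell^2S_{00}^{1/2}),\qquad G=\sum_a\omega_ap_a\epsilon_a,\tag{S.7}
$$

where $[\cdot]_0$ denotes the first coordinate.

### S.1.1. Results for $\hat\mu$

**Lemma S.3.** If $r(h_\mu)\to0$, then $|\hat\mu(t)-\mu(t)|\le A+g(t)$ for all $t$, with probability tending to one. Here $A^2=O_p\{r(h_\mu)\}$, the function $g$ is $\mathcal F$-measurable, and $\|g\|^2=O_p(\tau_n)$.

*Proof.* Use (S.7). Both $G$ and $h_\mu G'$ are kernel sums with bounded, compactly supported kernels. Bounding their conditional variances by (S.1), and then applying (S.2), gives $\sup|G-\tilde G|^2=O_p\{r(h_\mu)\}$. The same argument with responses equal to one gives $\sup S_{00}=O_p(1)$.

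The function $\tilde G$ is a convolution of $f_T\sum_ia_i(X_i-\mu)$ with a kernel of bounded $L_1$ norm. Thus $\|\tilde G\|^2=O_p(\tau_n)$ by Lemma S.1. Take $g=C|\tilde G|$. ∎

### S.1.2. Results for $\hat R$

*Proof of Lemma 4.1.* **Step 1: known mean.** First use $\mu$ in place of $\hat\mu$, and apply (S.7) with $f=R(\cdot;\cdot,\cdot)$. Since $\iint S_{00}\lesssim1$, the Taylor remainder contributes $O(h_c^4+b^4)$ to the squared norm.

Write $G=\sum\nu_{ii'}G_{ii'}$, grouping terms by pairs of sites. The function $\tilde G_{ii'}$ is a kernel average of

$$
(X_i-\mu)\otimes(X_{i'}-\mu)-R(d_{ii'};\cdot,\cdot).
$$

It is centred and bounded by $CM_iM_{i'}$, so Lemma S.1 gives $\|\tilde G\|^2=O_p(\tau_n)$.

Given $\mathcal F$, disjoint pairs are independent. The pairs meeting a given pair have $\nu$-mass $O(1/n)$. Hence, by (S.1), at every point,

$$
E(|G-\tilde G|^2\mid\mathcal F)\lesssim\frac1n\sum_{i\ne i'}\nu_{ii'}M_i^2M_{i'}^2\Big(1+\frac1{N_ih_c}\Big)\Big(1+\frac1{N_{i'}h_c}\Big).
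$$

The expectation of the right side is $\lesssim n^{-1}\sum_ia_i\{1+(N_ih_c)^{-2}\}\lesssim\tau_n+r_{n2}^*$.

**Step 2: estimated mean.** On the event $A\le1$, estimating $\mu$ changes a response by at most a constant times

$$
\{A+g(T_{ij})\}\{\bar Z_{i'j'}+g(T_{i'j'})\}
$$

plus the symmetric term. Integrating (S.6), the squared norm of the change in $\hat R$ is $\lesssim A^2Q_0+Q_2$, where

$$
Q_k=\sum_{i\ne i'}\frac{\nu_{ii'}}{N_iN_{i'}}\sum_{j,j'}g(T_{ij})^k\{\bar Z_{i'j'}+g(T_{i'j'})\}^2.
$$

For $k=0,2$, conditional independence gives $\tilde Q_k\lesssim\|g\|^k(\sum_ia_iM_i^2+\|g\|^2)$. Thus $A^2Q_0+Q_2=O_p\{r(h_\mu)+\tau_n\}$. ∎

### S.1.3. Results for $\hat R_e$

*Proof of Lemma 4.2.* Write $\|f\|_n^2=\int P_n|f(t,\cdot)|^2\,dt$. Apply (S.7) with $f=m$, and let $\theta=\tilde S^{-1}\tilde G$. Then $\theta$ is $\mathcal F$-measurable, and

$$
\hat m-m=[\theta]_0+q,\qquad q=[S^{-1}(G-S\theta)]_0+O(h^2S_{00}^{1/2}).
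$$

**Step 1: size of $\theta$.** We have $\tilde G=h^{-1}\sum_ia_i\zeta_i$, where, with $k(u,v)=K_2(u,v)(1,u,v)^\top$,

$$
\zeta_i(t,y)=h^{-1}\int_0^1k\Big(\frac{u-t}h,\frac{Y_i-y}h\Big)\{X_i(u)-m(u,Y_i)\}f_T(u)\,du.
$$

Each $\zeta_i$ is centred, and

$$
|\zeta_i|+h|\partial_y\zeta_i|\lesssim M_i1\{|Y_i-y|\le Ch\}.\tag{S.8}
$$

Lemma S.1 in $L_2([0,1];\mathbb H)$ gives $\int\|\tilde G(t,\cdot)\|_{\mathbb H}^2\,dt=O_p(\tau_n/h^2)$.

By (S.4), (S.5) and Lemma S.2, both $\tilde S^{-1}$ and $h\,\partial_y\tilde S^{-1}$ are bounded. Therefore

$$
V:=\int\|\theta(t,\cdot)\|_{\mathbb H}^2\,dt=O_p(\tau_n/h^2)=o_p(1).
$$

By (S.2), $\||\theta|^2\|_{\mathbb H}\lesssim\|\theta\|_{\mathbb H}^2$ for each $t$. So (S.3) gives $\|\theta\|_n^2\lesssim(h+\Theta)V=O_p(\tau_n/h)$, and hence $\|\theta\|_n^4=o_p(\tau_n)$.

**Step 2: size of $q$.** The vector $G-S\theta=\sum\omega_ap_a(\epsilon_a-p_a^\top\theta)$ has conditional mean zero. By (S.1) and (S.2), its conditional second moment at $(t,y)$ is at most a constant times

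$$
\{1+\|\theta(t,\cdot)\|_{\mathbb H}^2\}\sum_iw_i^2M_i^2\Big\{\frac{N_i}{h^3}+\frac{N_i(N_i-1)}{h^2}\Big\}1\{|Y_i-y|\le Ch\}.
$$

By (S.4), averaging over $y=Y_1,\dots,Y_n$ replaces each indicator by $O(h)$. The same bound gives $\int S_{00}(t,y)\,dt\lesssim1$. Hence $\|q\|_n^2=O_p(r_{n1})$.

**Step 3: averaging $\theta$.** Let $\varphi(y)$ be $1$ or $m(\cdot,y)$. Both are bounded and Lipschitz. For fixed $t$, the identity $\bar S\theta=\tilde G-(\tilde S-\bar S)\theta$ and (S.5) give

$$
P_n(\theta\otimes\varphi)=(P_n-P)(\theta\otimes\varphi)-(P_w-P)F+P(\bar S^{-1}\tilde G\otimes\varphi),
$$

where

$$
F(y')=h^{-1}\int_{\mathfrak B}\bar S^{-1}(t,y)\,\kappa_t\Big(\frac{y'-y}h\Big)\theta(t,y)\otimes\varphi(y)\,f_Y(y)\,dy.
$$

Young's convolution inequality gives $\|F\|_{\mathbb H}\lesssim\|\theta(t,\cdot)\|_{\mathbb H}$, and the same bound holds for $\theta\otimes\varphi$. By (S.3), the first two terms therefore have integrated square $\lesssim\Theta^2V=o_p(\tau_n)$.

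The last term equals $\sum_ia_ih^{-1}P(\bar S^{-1}\zeta_i\otimes\varphi)$. The factor multiplying $a_i$ is centred and, by (S.8), bounded by $CM_i$. By Lemma S.1, its integrated square is $O_p(\tau_n)$.

**Step 4: conclusion.** Let $\operatorname{cov}_n$ denote empirical covariance over the $Y_i$. Expanding $\hat R_e=\operatorname{cov}_n(m+[\theta]_0+q)$ gives

$$
\|\hat R_e-\operatorname{cov}_n(m)\|_{HS}\lesssim\|\operatorname{cov}_n([\theta]_0,m)\|_{HS}+\|q\|_n+\|q\|_n^2+\|\theta\|_n^2.
$$

Since $r_{n1}\lesssim h^4+(nh^2)^{-1}\to0$, Steps 1–3 show that the square of the right side is $O_p(r_{n1}+\tau_n)$. Lemma S.1, applied to $m\otimes m$ and to $m$, gives $\|\operatorname{cov}_n(m)-R_e\|_{HS}^2=O_p(\tau_n)$. ∎

### S.1.4. Results for e.d.r. directions

*Proof of Proposition 4.3.* Put $l=\lceil L/2\rceil$. Let $\hat\Pi$ project onto the $L$ leading eigenfunctions of $\hat R$, and let $\Pi$ project onto $\pi_1,\dots,\pi_l$. Summing the gaps in (V) gives $\xi_i\gtrsim i^{-\alpha_1}$ and $\xi_l-\xi_{L+1}\gtrsim L^{-\alpha_1}$. For small $c$, Weyl's inequality then gives

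$$
\|\hat R_L^{-1}\|\lesssim L^{\alpha_1},\qquad \|\hat R(I-\hat\Pi)\|\le\xi_{L+1}+\epsilon.
$$

**Step 1: projections.** For $W=(I-\hat\Pi)\Pi$,

$$
WR=\hat R(I-\hat\Pi)W-(I-\hat\Pi)(\hat R-R)\Pi.
$$

Hence $\xi_l\|W\|\le(\xi_{L+1}+\epsilon)\|W\|+\epsilon$, so $\|W\|\lesssim L^{\alpha_1}\epsilon$. Also,

$$
\|(I-\Pi)\beta_k\|^2=\sum_{i>l}\xi_i^{-1}\langle\eta_k,\pi_i\rangle^2\lesssim L^{\alpha_1+1-2\alpha_2}.
$$

It follows that $\|(I-\hat\Pi)\beta_k\|\lesssim\Delta$, and therefore

$$
\|\hat R_L^{-1}R\beta_k-\beta_k\|=\|(I-\hat\Pi)\beta_k+\hat R_L^{-1}(\hat R-R)\beta_k\|\lesssim\Delta.
$$

**Step 2: eigenvectors.** Put $\mathcal A=\sum_k\lambda_k\,\beta_k\otimes R\beta_k$ and $\hat{\mathcal A}=\hat R_L^{-1}\hat R_e$. By (2.1),

$$
\hat{\mathcal A}-\mathcal A=\hat R_L^{-1}(\hat R_e-R_e)+\sum_k\lambda_k(\hat R_L^{-1}R\beta_k-\beta_k)\otimes R\beta_k,
$$

so $\|\hat{\mathcal A}-\mathcal A\|\lesssim\Delta$. The fixed operator $\mathcal A$ has spectrum $\{0,\lambda_1,\dots,\lambda_K\}$, and each $\lambda_k$ is algebraically simple with eigenvector $\beta_k$.

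Surround these points by disjoint discs. Outside the discs, the resolvent of $\mathcal A$ is uniformly bounded. For small $c$, the spectrum of $\hat{\mathcal A}$ therefore lies in the discs, and the resolvent identity shows that corresponding Riesz projections differ by $O(\Delta)$. Projections at distance less than one have equal rank (Kato, 1995). Thus the disc about $\lambda_j$ contains exactly one eigenvalue of $\hat{\mathcal A}$, and it is simple. Projecting $\beta_j$ gives an eigenvector $u$ with $\|u-\beta_j\|\lesssim\Delta$.

On the range of $\hat\Pi$, the operator $\hat{\mathcal A}$ is similar, through $\hat R_L^{-1/2}$, to $\hat R_L^{-1/2}\hat R_e\hat R_L^{-1/2}$. Hence $\hat\beta_j$ is a multiple of $u$. Since $\langle\hat\beta_j,\hat R\hat\beta_j\rangle=1$ and $\langle u,\hat Ru\rangle=1+O(\Delta)$, that multiple is $\pm1+O(\Delta)$. ∎

*Proof of Corollary 4.5.* It suffices to show $L^{2\alpha_1}\varepsilon_n\lesssim B_n$. This is immediate in case (b).

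In case (a), the bandwidth ordering gives $r(h_\mu)\lesssim r_{n1}+h_c^4$. Since $r_{n1}\ge h^{-1}\sum a_i^2\ge(nh)^{-1}$,

$$
\frac{\tau_n^3}{r_{n1}^2}\le\frac{(h/\delta_n)^4}{nh^2\delta_n^2}\to0.
$$

By Cauchy–Schwarz, $\sum w_i\le(nh^2r_{n1})^{1/2}$. Also $(nh^2)^{-1}\lesssim\delta_n^2\lesssim b^2$. Therefore

$$
\frac1{nh_c^2}\sum_i\frac{w_i}{N_i}\lesssim r_{n1}^{1/2}b\le r_{n1}^{2/3}+b^4.
$$

Altogether, $\varepsilon_n\lesssim r_{n1}^{2/3}+r_{n2}$. When $2\alpha_2\le\alpha_1+4$, we have $L^{2\alpha_1}r_{n2}\le B_n$ and

$$
L^{2\alpha_1}r_{n1}^{2/3}\le(L^{\alpha_1+1-2\alpha_2})^{1/3}(L^{3\alpha_1+2}r_{n1})^{2/3}\le B_n.\qquad∎
$$

### S.1.5. The lower bound

*Proof of Proposition 4.6.* **Step 1: the model.** Let $\mathcal N$ be a unit-rate Poisson process on $\mathbb R^2$, with independent standard normal marks $z_{xl}$, $l\ge1$. Let $\chi$ be smooth, radial and supported in the unit disc, with $\int\chi^2=1$. Take the trigonometric basis $\{\pi_l\}$, with $\xi_1=\vartheta$ and $\xi_l=l^{-8}$ for $l\ge2$. Define

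$$
X(s)=\sum_lA_l(s)\pi_l,\qquad A_l(s)=\xi_l^{1/2}\sum_{x\in\mathcal N}\chi(s-x)z_{xl}.
$$

Given $X$, draw the responses independently, with density $1+(2y-1)\tanh A_1(s)$ on $\mathfrak B=[0,1]$. Take uniform times, Gaussian errors and no nugget.

This is a stationary, isotropic single-index model, independent at distances greater than two. Its paths are twice continuously differentiable, and their $C^2$ norms have all moments. The response is uniform, and pairs of responses have density at most four.

For $l\ge2$, we have $E\{A_l(s)\mid A_1(s)\}=0$. Hence the linearity condition holds, and

$$
m(\cdot,y)=(2y-1)E(A_1\tanh A_1)\,\pi_1.
$$

Thus $\eta_1=\pi_1$ and $\beta_1=\vartheta^{-1/2}\pi_1$. Condition (V) holds with $\alpha_1=8$ and any $\alpha_2>9/2$. We take $\alpha_2=70$.

**Step 2: the design.** Let $n$ run through squares. Use a centred square grid, equal weights, $N_i=n$, and

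$$
\delta_n=n^{-1/5},\quad b=C_0\delta_n,\quad h=h_c=n^{-1/4},\quad h_\mu=n^{-1/20},\quad L=\lfloor n^{1/200}\rfloor.
$$

Conditions (I)–(IV) hold. The auxiliary weights in (II)(ii) of CL are unrestricted, so this grid can match any smooth spatial density.

For their remaining conditions, take $\varrho=20$ and their mixing exponents $\rho,\kappa$ large. Their quantity $Q_n$ has order $n^{-1/2}$. Their bandwidth conditions then follow from the polynomial growth of

$$
nh^2\delta_n^2=n^{1/10},\quad nh_c^2b\asymp n^{3/10},\quad \delta_n/h=n^{1/20},\quad n(Q_nh_\mu)^{22/21}\delta_n^2\asymp n^{1/42}.
$$

Here $r_{n1}\asymp n^{-3/4}$ and $r_{n2}\asymp n^{-4/5}$. Thus $B_n\asymp n^{-0.62}$, whereas $\tau_n=n^{-0.6}$.

**Step 3: the information bound.** The data depend on $\vartheta$ only through the marks $\vartheta^{1/2}z_{x1}$ at points within distance one of the grid. The expected number of such points is $O(1/\tau_n)$. The Kullback–Leibler divergence between the data laws at $\vartheta$ and $\vartheta'$ is therefore $O\{(\vartheta-\vartheta')^2/\tau_n\}$.

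Suppose an estimator has squared error $O_p(u_n)$, up to sign, for every $\vartheta$, with $u_n=o(\tau_n)$. Choose $t_n$ with $u_n=o(t_n^2)$ and $t_n^2=o(\tau_n)$. Then

$$
p_n(\vartheta):=\mathbb P_\vartheta\big(\,\big|\|\hat\beta_1\|^{-2}-\vartheta\big|<t_n\big)\to1\quad\text{for every }\vartheta.
$$

The events defining $p_n(\vartheta)$ and $p_n(\vartheta+2t_n)$ are disjoint. Pinsker's inequality therefore gives $p_n(\vartheta)+p_n(\vartheta+2t_n)\le1+o(1)$, uniformly in $\vartheta\in[1,3/2]$. Integrate over this interval. By bounded convergence the left side tends to $1$, while the right side tends to $1/2$. This is a contradiction. ∎

## References

Chatla, S. B. and Liu, R. (2024). Inverse regression for spatially distributed functional data. *Bernoulli* 30, 3334–3355. Numbering follows arXiv:2402.03206.

Chen, R., Tian, S., Huang, D., Lin, Q. and Liu, J. S. (2023). On the optimality of functional sliced inverse regression. arXiv:2307.02777.

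Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7, 1–46.

Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* 10, 689–701.

Dette, H. and Hu, Q. (2026). Mean estimation in spatial functional data. arXiv:2610.31949.

Dicker, L. H., Foster, D. P. and Hsu, D. (2016). Kernel ridge vs. principal component regression: minimax bounds and adaptability of regularization operators. arXiv:1605.08839.

Ferré, L. and Yao, A. F. (2003). Functional sliced inverse regression analysis. *Statistics* 37, 475–488.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* 35, 70–91.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24, 234–248.

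Jiang, C.-R., Yu, W. and Wang, J.-L. (2014). Inverse regression for longitudinal data. *Ann. Statist.* 42, 563–591.

Jiang, C.-R., Yu, W. and Wang, J.-L. (2015). Correction: Inverse regression for longitudinal data. *Ann. Statist.* 43.

Kato, T. (1995). *Perturbation Theory for Linear Operators.* Springer.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* 86, 316–342.

Lu, Z. and Tjøstheim, D. (2014). Nonparametric estimation of probability density functions for irregularly observed spatial data. *J. Amer. Statist. Assoc.* 109, 1546–1564.

Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. *Ann. Statist.* 44, 2281–2321.

Zhu, L.-X. and Fang, K.-T. (1996). Asymptotics for kernel estimate of sliced inverse regression. *Ann. Statist.* 24, 1053–1068.
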